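\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\diff}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\Bigl\langle #1\Bigr\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Speed and Precision Limits of Nonadiabatic Geometric Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast and how precisely a periodically driven stochastic
system can pump particles when the time average $\bar k$ of the sum of its
transition rates is fixed. For two states we solve the problem exactly.
Whatever the waveform, frequency, and bias, a current
$J=\bar k\tanh\xi/(4\xi)$ has a Fano factor of at least $1/(2\cosh^2\xi)$.
Equality holds only for the symmetric turnstile, whose current is purely
geometric and which, unlike counterdiabatic driving, exists at every
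frequency. For any number of states we prove that $|J|\le\bar k/4$ and that
the Fano factor is at least $\exp[-1-\bar k/(2|J|)]$. The exponent is optimal,
and no multilevel pump improves on the turnstile by more than a universal
constant factor.
\end{abstract}

\maketitle

{\it Introduction}.
Since the work of Thouless~\cite{Thouless}, it has been known that a cyclic
change of parameters can move particles between unbiased reservoirs.
The effect occurs in quantum dots~\cite{Brouwer} and in classical stochastic
kinetics~\cite{SN,Ohkubo,RHJ}, and clocked transfer is the basis of
single-electron current sources~\cite{Kouwenhoven,Pekola}.
A useful source needs a large current and small fluctuations.
These demands compete, because fast driving leaves the system little time
to respond.

Takahashi, Fujii, Hino, and Hayakawa obtained the current and the fluctuation
of a two-state pump at arbitrary frequency~\cite{TFHH,THFH}.
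They showed, as did Funo {\it et al.}~\cite{FLNF}, that a counterdiabatic
field restores the adiabatic current, up to a frequency at which a rate
becomes negative.
Pumps have also been optimized by low- and high-frequency
expansions~\cite{PBF,WR}.
Impens {\it et al.} went beyond the counterdiabatic method by optimizing
current and noise together, using a numerical gradient iteration based on
Pontryagin's principle~\cite{Impens}.
These methods improve a given protocol, but they do not tell how much room
for improvement remains.

Uncertainty relations approach the question from the other side.
The stationary kinetic relation~\cite{DB} and its thermodynamic counterpart
do not carry over to periodic driving~\cite{BS}.
Their extensions require time-symmetric driving~\cite{PV}, the response of the
current to the frequency~\cite{KS}, or the time-resolved probability
flows~\cite{BCFG}. They do not identify the best protocol.

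In this letter, we find the global optimum of the current--noise trade-off
for the two-state pump at a fixed mean total rate, and all protocols that
attain it. We then prove a bound for any number of states, which determines
the smallest possible noise up to a constant factor.
The optimal protocol is the familiar turnstile.
Its statistics under square-wave driving are known~\cite{AFB,PF}, and similar
cycles arise when the output power of a pump is optimized~\cite{BR}.
Our contribution is the lower bounds over all protocols.

{\it Master equation}.
We consider $N$ states coupled to a left (L) and a right (R) reservoir.
A transition $a$ takes the system from a state $i_a$ to a different state
$j_a$ at a rate $w_a(t)\ge0$. It either exchanges one particle with one
reservoir or is internal. The probabilities obey
\begin{equation}
 \dot{\bm p}(t)=W(t)\bm p(t),
\end{equation}
where $W(t)$ is the transition-rate matrix.
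A protocol is any choice of bounded measurable rates with a common period
$T_0=2\pi/\omega$. We assume only that the periodic solution $\bm p(t)$ is
unique. Brackets $\langle\cdots\rangle$ denote the average over a period.

Multiplying all the rates and $\omega$ by a common factor speeds up any pump,
so an optimization must fix the scale of the rates. We fix
\begin{equation}
 \bar k=\langle k\rangle,\qquad k(t)=\sum_a w_a(t)=-{\rm Tr}\,W(t).
\end{equation}
For two states, $k=k_{\rm in}+k_{\rm out}$ is the relaxation rate.
Adding the counterdiabatic term of Ref.~\cite{TFHH} leaves it unchanged.

{\it Pumping current}.
We assign $d_a=1/2$ to an entry from the left or an exit to the right,
$d_a=-1/2$ to the reverse processes, and $d_a=0$ to internal transitions.
Let $n(T)$ be the sum of the $d_a$ over all jumps up to time $T$.
It differs by a bounded amount from the net number of particles delivered to
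the right. The current, its fluctuation, and the Fano factor are
\begin{equation}
 J=\lim_{T\to\infty}\frac{{\rm E}\,n(T)}{T},\quad
 J_2=\lim_{T\to\infty}\frac{{\rm Var}\,n(T)}{T},\quad
 F=\frac{J_2}{|J|}.
\end{equation}

We use the backward equation
\begin{equation}
 -\dot h_i=\sum_{a:\,i_a=i}w_ag_a,\qquad g_a=d_a+h_{j_a}-h_{i_a},
 \label{back}
\end{equation}
with $h_i(t+T_0)=h_i(t)-JT_0$.
Here $g_a$ is the change in the expected final count caused by the jump $a$.
The standard martingale decomposition~\cite{Bremaud} gives
\begin{equation}
 J=\av{\sum_aw_ap_{i_a}d_a},\qquad J_2=\av{\sum_aw_ap_{i_a}g_a^2}.
 \label{JJ}
\end{equation}
Related methods are used in response theory~\cite{FS,AE}.
The periodicity of $\sum_ip_i^2$ implies the speed limit
\begin{equation}
 |J|\le\bar k/4 \label{speed}
\end{equation}
for every $N$.
The Supplemental Material (SM) gives full proofs of these relations and of
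the results below.

{\it Geometrical picture}.
Let $N=2$, with state 1 empty and state 2 filled.
We write the four rates as $w_{uv}$, where $u=+1$ ($-1$) means in (out) and
$v=+1$ ($-1$) means L (R). Thus $w_{++}=k_{\rm in}^{\rm (L)}$ and
$w_{--}=k_{\rm out}^{\rm (R)}$.
The variables $x=p_2-p_1$ and $y=2(h_2-h_1)$ satisfy
\begin{equation}
 \dot x=\sum_{u,v}w_{uv}(u-x),\qquad \dot y=\sum_{u,v}w_{uv}(y+v).
 \label{xy}
\end{equation}
A protocol with $J\ne0$ draws a closed curve in the square $|x|,|y|<1$, and
\begin{align}
 4J&=\av{\sum_{u,v}w_{uv}\,uv\,(1+vy)},\label{J}\\
 8J_2&=\av{\sum_{u,v}w_{uv}(1-ux)(1+vy)^2},\label{J2}\\
 \bar k&=\av{\sum_{u,v}w_{uv}\frac{1+vy}{1-y^2}}.\label{kbar}
\end{align}

The square is filled by the nested level curves of
\begin{equation}
 z=xy+|x-y|.
\end{equation}
The curve $z=Q^2$ is a lens made of two hyperbolic arcs that meet at
$\pm(Q,Q)$. In the half $x>y$ we have $1-z=(1-x)(1+y)$, which is conserved
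when only $w_{++}$ acts. In the other half, $z$ is conserved when only
$w_{--}$ acts.

Each lens is therefore the orbit of a {\it symmetric turnstile}.
This protocol alternates between a stroke in which only
$k_{\rm in}^{\rm (L)}$ can be nonzero and a stroke in which only
$k_{\rm out}^{\rm (R)}$ can be nonzero, with the same value
$\int k\,\diff t=2\xi$ in every stroke.
In the first stroke, $1+y$ grows by the factor $\e^{2\xi}$ from $1-Q$ to
$1+Q$, so $Q=\tanh\xi$. Equations (\ref{J}) and (\ref{J2}) then give
\begin{equation}
 J=\frac{\bar k}{4}\frac{\tanh\xi}{\xi},\qquad F=\frac{1}{2\cosh^2\xi}.
 \label{turn}
\end{equation}

{\it Optimal pumping}.
Our first result is that Eq.~(\ref{turn}) is the exact limit of two-state
pumping. Take any two-state protocol with $0<|J|<\bar k/4$ and define $\xi>0$
by $4|J|/\bar k=\tanh\xi/\xi$. Then
\begin{equation}
 F\ge\frac{1}{2\cosh^2\xi}. \label{main1}
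\end{equation}
For $J>0$, equality holds if and only if the protocol is a symmetric
turnstile, apart from a set of times of measure zero.
For $J<0$, L and R are exchanged.

The proof uses an auxiliary function, a standard tool in optimal control and
in bounding time averages~\cite{TGD}. The difficulty is to find one that works
on the whole square. Let $\Psi(s)=\artanh(\sqrt s)/\sqrt s$.
For $0<z_0<1$ we put
\begin{gather}
 \mu=1/\Psi'(z_0),\qquad \lambda=1-z_0+\mu\Psi(z_0),\label{lm}\\
 \Phi(s)=\begin{cases}\mu\Psi(s)&(s\le z_0),\\ \lambda-1+s&(s\ge z_0),
 \end{cases}
\end{gather}
and define
\begin{equation}
 V=\sgn(x-y)\,y\bigl[\Phi(z)-\Phi(y^2)\bigr]-\int_0^z\diff s\,s\Phi'(s).
 \label{V}
\end{equation}
We combine Eqs.~(\ref{J})--(\ref{kbar}) and add $\dot V$, whose average
vanishes. This gives
\begin{equation}
 8J_2-4\lambda J+\mu\bar k=\av{\sum_{u,v}w_{uv}H_{uv}(x,y)}, \label{key}
\end{equation}
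with four explicit functions $H_{uv}$ that do not depend on the protocol.
All four are nonnegative (see SM).
For $J>0$, the choice $z_0=\tanh^2\xi$ gives $\bar k=4J\Psi(z_0)$, and
Eq.~(\ref{key}) yields $2J_2\ge(1-z_0)J$. This is Eq.~(\ref{main1}).
Equation (\ref{key}) also gives the global minimum, at fixed $\bar k$, of the
weighted cost $J_2-\lambda J/2$, which is the type of cost treated numerically
in Ref.~\cite{Impens}.

The optimum can be realized at every frequency and with any prescribed
profile $k(t)$. We divide the period into two intervals with equal values of
$\int k\,\diff t$, which gives $\xi=\pi\bar k/(2\omega)$ and
\begin{equation}
 J=\frac{\omega}{2\pi}\tanh\frac{\pi\bar k}{2\omega}. \label{Jw}
\end{equation}
This current increases with $\omega$ and approaches the limit (\ref{speed}).
The instantaneous dynamical current $(w_{++}w_{--}-w_{+-}w_{-+})/k$ is zero
throughout, so $J$ is entirely geometric in the sense of Ref.~\cite{TFHH}.
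Since Eq.~(\ref{main1}) covers biased protocols too, a bias cannot improve
the trade-off.

Strictly positive unbiased rates come arbitrarily close to the optimum.
Let $\sigma(t)=\pm1$ label the strokes and take
$w_{uv}=k(1+\eta\sigma u)(1+\eta\sigma v)/4$ with $0<\eta<1$.
The orbit is the lens scaled by $\eta$, the current is $\eta^2$ times
Eq.~(\ref{Jw}), and $F$ tends to its optimal value as $\eta\to1$.

{\it Multilevel systems}.
Additional states might reduce the noise, for example by correcting a missed
jump later in the cycle. Our second result limits any such gain.
For every $N$, every network of transitions, and every protocol with $J\ne0$,
\begin{equation}
 F\ge\exp\left(-1-\frac{\bar k}{2|J|}\right). \label{main2}
\end{equation}
The only property of the counting used here is $|d_a|\le1/2$.

To prove it, we order the states at each time so that $h_1\ge\cdots\ge h_N$
and form the Choquet integral~\cite{Choquet}
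\begin{equation}
 C=\sum_{m=1}^Nh_m\bigl[f(P_m)-f(P_{m-1})\bigr], \label{C}
\end{equation}
where $P_m=p_1+\cdots+p_m$ and
\begin{equation}
 f(p)=4\nu\ln\left(1+\sqrt{p/(2\nu)}\right),\qquad\nu>0. \label{f}
\end{equation}
On average, $C$ decreases at the rate $f(1)J$.
We show in the SM that the transition $a$ contributes at most
$w_a(p_{i_a}g_a^2+\nu)$ to this decrease. Therefore
\begin{equation}
 f(1)J\le J_2+\nu\bar k, \label{lin}
\end{equation}
and a suitable $\nu$ gives Eq.~(\ref{main2}).

Let $F_{\rm opt}$ be the infimum of $F$ over all $N$ and all protocols at
given $J$ and $\bar k$. Equations (\ref{turn}) and (\ref{main2}) imply
\begin{equation}
 \frac{1}{\e}\le F_{\rm opt}\,\e^{\bar k/(2|J|)}\le\frac{\e^2}{2}
 \label{sandwich}
\end{equation}
over the whole range $0<|J|<\bar k/4$.
The coefficient $1/2$ in the exponent is thus exact.
The remaining factor has little effect on the rates needed for high precision.
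For $F=10^{-8}$, every pump needs $\bar k\ge34.8|J|$, and the turnstile
succeeds with $\bar k\simeq38.2|J|$.
We have not determined whether Eq.~(\ref{main1}) itself holds for $N\ge3$.

For comparison, the local bound of Ref.~\cite{BCFG} reads
$J_2\ge J^2/\langle\sum_l\bar J_l^{\,2}/\mathcal A_l(t)\rangle$, where
$\bar J_l$ is the mean current through the link $l$ and $\mathcal A_l(t)$ is
the sum of the two probability flows on it.
The right-hand side vanishes when a current-carrying link is shut for part of
the cycle, as happens in the optimal pump.

{\it Comparison with assisted adiabatic pumping}.
The example of Ref.~\cite{TFHH} has
$k_{\rm in}^{\rm (L)}=k_0(1+\frac12\cos\omega t)$,
$k_{\rm in}^{\rm (R)}=k_0(1+\frac12\sin\omega t)$, and
$k_{\rm out}^{\rm (L)}=k_{\rm out}^{\rm (R)}=k_0$, so that $\bar k=4k_0$.
Exact counterdiabatic driving gives $|J|\simeq\omega/244$, and nonnegativity
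of the rates restricts it to $|J|<0.093k_0$ (see SM).
With the same $k(t)$, the optimal current approaches $k_0$.
At $\omega=4k_0$, the assisted current is $0.016k_0$, whereas the turnstile
gives $0.58k_0$ with $F\simeq0.079$.

This gain uses the full modulation depth of the rates.
If a device restricts the depth or keeps some rates fixed,
Eqs.~(\ref{speed}), (\ref{main1}), and (\ref{main2}) still hold, but they need
not be attainable. The resource fixed here is kinetic, and a limit on entropy
production would be a further constraint.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

Exchanging L and R reverses $J$ and preserves $J_2$ and $\bar k$.
We therefore take $J>0$ throughout.

\section{Current and fluctuation}

\subsection{Backward equation}

The one-period evolution matrix $U$ is stochastic and has a positive diagonal.
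Its only eigenvalue on the unit circle is therefore 1, and this eigenvalue is
simple by our uniqueness assumption.
Every solution of the master equation thus converges exponentially to the
periodic one, which gives the first formula in Eq.~(\ref{JJ}).

Let $b_i$ be the mean count in one period starting from the state $i$.
A solution of Eq.~(\ref{back}), written as a row vector, satisfies
$\bm h(0)=\bm h(T_0)U+\bm b$.
With $\bm 1=(1,\dots,1)$, the condition $\bm h(T_0)=\bm h(0)-JT_0\bm1$ becomes
\begin{equation}
 \bm h(0)(1-U)=\bm b-JT_0\bm1.
\end{equation}
This is solvable, because the right-hand side annihilates $\bm p(0)$, which
spans the kernel of $1-U$.
Averaging Eq.~(\ref{back}) then gives, for every state $i$,
\begin{equation}
 \av{\sum_{a:\,i_a=i}w_ag_a}=J. \label{each}
\end{equation}

Let $i(t)$ be the random state and $N_a(t)$ the number of jumps of type $a$.
By Eq.~(\ref{back}),
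\begin{equation}
 n(T)+h_{i(T)}(T)-h_{i(0)}(0)
 =\sum_a\int_0^Tg_a(t)\bigl[\diff N_a(t)-w_a(t)\delta_{i(t),i_a}\diff t\bigr].
\end{equation}
The compensated counting processes are orthogonal martingales.
The right-hand side therefore has mean zero and variance
$\int_0^T\diff t\sum_aw_ap_{i_a}g_a^2$.
The left-hand side differs from $n(T)-JT$ by a bounded quantity, which changes
the variance by $O(\sqrt T)$.
This proves the second formula in Eq.~(\ref{JJ}).
For the same reason, counting at the right reservoir alone gives the same $J$
and $J_2$.

\subsection{Speed limit}

Since $j_a\ne i_a$, we have $p_{j_a}\le1-p_{i_a}$. Therefore
\begin{equation}
 \frac12\frac{\diff}{\diff t}\sum_ip_i^2
 =\sum_aw_ap_{i_a}(p_{j_a}-p_{i_a})
 \le\sum_aw_ap_{i_a}(1-2p_{i_a})
 \le\sum_aw_a\left(\frac12-p_{i_a}\right),
\end{equation}
where the last step is $(1-2p_{i_a})^2\ge0$.
Averaging gives $\langle\sum_aw_ap_{i_a}\rangle\le\bar k/2$.
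Equation (\ref{speed}) follows from Eq.~(\ref{JJ}) and $|d_a|\le1/2$.

\section{Exact optimum for the two-state system}

\subsection{Equations of motion}

For the transition $a=(u,v)$ we have
\begin{equation}
 d_a=\frac{uv}{2},\qquad p_{i_a}=\frac{1-ux}{2},\qquad
 g_a=\frac{uv(1+vy)}{2}.
\end{equation}
These relations give Eqs.~(\ref{xy}) and (\ref{J2}).
Summing Eq.~(\ref{each}) over the two states gives Eq.~(\ref{J}).
The periodic solution of Eq.~(\ref{xy}) is
\begin{equation}
 x(t)=\int_{-\infty}^t\diff t'\sum_{u,v}u\,w_{uv}(t')\,\e^{-\int_{t'}^tk},
 \qquad
 y(t)=-\int_t^\infty\diff t'\sum_{u,v}v\,w_{uv}(t')\,\e^{-\int_t^{t'}k}.
\end{equation}
Both are weighted averages of $\pm1$.
They can reach $\pm1$ only if the protocol uses a single value of $u$ or a
single value of $v$, and in those cases $J=0$.
The orbit thus lies in a compact subset of the open square.
Equation (\ref{kbar}) follows from
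\begin{equation}
 \sum_{u,v}w_{uv}\frac{1+vy}{1-y^2}=k-\frac12\frac{\diff}{\diff t}\ln(1-y^2).
\end{equation}

\subsection{Properties of $\Phi$}

The series $\Psi(s)=\sum_{m\ge0}s^m/(2m+1)$ shows that $\Psi$ is positive,
increasing, and strictly convex on $[0,1)$.
Comparing coefficients, we obtain
\begin{gather}
 \Psi+2s\Psi'=\frac1{1-s},\qquad \Psi'\le\frac1{2(1-s)},\label{psi1}\\
 0\le(3-s)\Psi'-\Psi=\sum_{m\ge1}\frac{4m(m+1)}{(2m+1)(2m+3)}s^m\le2s\Psi'.
 \label{psi2}
\end{gather}
By Eq.~(\ref{lm}), the line $\lambda-1+s$ is tangent to $\mu\Psi$ at $z_0$.
Hence $\Phi$ is continuously differentiable, with $0<\Phi'\le1$ and
$0<\Phi<\lambda$ on $[0,1)$.
Multiplying Eq.~(\ref{psi2}) at $s=z_0$ by $\mu$, we find
\begin{equation}
 0<\kappa\le2z_0,\qquad\kappa:=4-\lambda-2z_0. \label{kappa}
\end{equation}
We define
\begin{equation}
 A(s)=\Phi(s)-(\lambda-1+s),\qquad
 B(s)=\mu-(1-s)\bigl[\Phi(s)+2s\Phi'(s)\bigr].
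\end{equation}
By strict convexity, $A>0$ for $s<z_0$, while $A=0$ for $s\ge z_0$.
By Eq.~(\ref{psi1}), $B=0$ for $s\le z_0$. For $s>z_0$,
\begin{equation}
 B(s)=\mu-(1-s)(\lambda-1+3s)=(s-z_0)(3s+z_0-\kappa)>0. \label{B}
\end{equation}

\subsection{Time derivative of $V$}

The functions in Eq.~(\ref{key}) are
\begin{equation}
 H_{uv}=(1+vy)\left[(1-ux)(1+vy)-\lambda uv+\frac{\mu}{1-y^2}\right]
 +(u-x)\,\partial_xV+(y+v)\,\partial_yV. \label{H}
\end{equation}
On the diagonal $x=y$ we have $z=y^2$, so $V$ is continuous.
It is also continuously differentiable on each of the halves $x\ge y$ and
$x\le y$. Hence $V(x(t),y(t))$ is Lipschitz and periodic.
At almost every time at which $x=y$, we also have $\dot x=\dot y$.
The velocity is then tangent to the diagonal, and either one-sided gradient
gives $\dot V$. We use the one from $x\ge y$.
This establishes Eq.~(\ref{key}).

Changing the signs of $x$, $y$, $u$, and $v$ together exchanges the two halves
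and preserves $V$ and Eq.~(\ref{H}).
It is therefore enough to prove $H_{uv}\ge0$ for $x\ge y$. There,
\begin{equation}
 1-z=(1-x)(1+y),\qquad z-y^2=(x-y)(1+y),\qquad z+2y+y^2=(x+y)(1+y),
 \label{ids}
\end{equation}
and in particular $y^2\le z<1$. We abbreviate
\begin{equation}
 \Phi=\Phi(z),\qquad\theta=\Phi'(z),\qquad
 M=\Phi(y^2)+2y^2\Phi'(y^2)=\frac{\mu-B(y^2)}{1-y^2}>0.
\end{equation}
Then $\diff V=(\Phi-M)\,\diff y+\theta(y-z)\,\diff z$, and the last two terms
of Eq.~(\ref{H}) equal
\begin{equation}
 (y+v)(\Phi-M)+\theta(y-z)\bigl[u-v+(u-1)y+(v-1)x\bigr].
\end{equation}

\subsection{Positivity of $H_{uv}$}

{\it Entry from the left}. Substitution gives
\begin{equation}
 H_{++}=(1+y)A(z)+\frac{B(y^2)}{1-y}\ge0,
\end{equation}
with equality exactly when $y^2\le z_0\le z$.

{\it Exit to the left}. Using $(1+x)(1+y)=1+z+2y$, we find
\begin{equation}
 H_{-+}=(1+y)\bigl[1+z+2(1-\theta)y+2\theta z+\lambda+\Phi\bigr]
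 +\frac{B(y^2)}{1-y}.
\end{equation}
This is strictly positive, since $0<\theta\le1$ and
$1+z-2|y|\ge(1-|y|)^2$.

{\it Entry from the right}. We have
\begin{equation}
 H_{+-}=(1-y)\bigl[(1-x)(1-y)+\lambda-\Phi+M\bigr]+\frac{\mu}{1+y}
 +2\theta(1-x)(y-z).
\end{equation}
For $z\le z_0$, we have $M=\mu/(1-y^2)$ and $\theta=\mu\Psi'(z)$.
Using $\lambda>\Phi$, $y-z>-2$, and Eq.~(\ref{psi1}), we obtain
\begin{equation}
 (1+y)H_{+-}>2\mu-4\theta(1-z)\ge0.
\end{equation}
For $z\ge z_0$, we have $\theta=1$ and $\lambda-\Phi=(1-x)(1+y)$, so
\begin{equation}
 H_{+-}=2(1-x)(1-z)+(1-y)M+\frac{\mu}{1+y}>0.
\end{equation}

{\it Exit to the right}. We have
\begin{equation}
 H_{--}=(1-y)\bigl[(1+x)(1-y)-\lambda-\Phi+M\bigr]+\frac{\mu}{1+y}
 +2\theta(x+y)(z-y).
\end{equation}
We multiply by $1+y$ and use Eq.~(\ref{ids}) together with
\begin{align}
 (1+x)(1-y)-\lambda&=A(z)-\Phi+2(x-y),\\
 (z+2y+y^2)(z-y)&=(z-y^2)(2-z+y)-2z(1-z).
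\end{align}
The result is
\begin{equation}
 (1+y)H_{--}=(1-y^2)A(z)+2B(z)-B(y^2)
 +2(z-y^2)\bigl[(1-\theta)(1-y)+(3-z)\theta-\Phi\bigr]. \label{Hmm}
\end{equation}
For $z<z_0$, both $B$ terms vanish, $A(z)>0$, and the square bracket is
nonnegative by Eq.~(\ref{psi2}). Thus $H_{--}>0$.

For $z\ge z_0$, we have $A(z)=0$, and the square bracket equals
$\kappa-2(z-z_0)$. Moreover, $B(y^2)\le4y^2(z-z_0)$.
This is immediate for $y^2\le z_0$, and follows from Eq.~(\ref{B}) for
$z_0<y^2\le z$. Inserting Eq.~(\ref{B}) for $B(z)$ and using
Eq.~(\ref{kappa}), we obtain
\begin{equation}
 (1+y)H_{--}\ge2(z-z_0)(z+z_0-\kappa)+2\kappa(z-y^2)
 \ge2(z-z_0)^2+2\kappa(z-y^2).
\end{equation}
Hence $H_{--}\ge0$, and it can vanish only if $y^2=z=z_0$.

This completes the proof of Eq.~(\ref{main1}).
Letting $z_0\to0$ in Eq.~(\ref{key}) gives $8J_2\ge16J-3\bar k$, which extends
the bound to the endpoint $J=\bar k/4$, $\xi=0$.

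\subsection{Case of equality}

The symmetric turnstile attains the bound by Eq.~(\ref{turn}).
Conversely, suppose that equality holds, and put $Q=\tanh\xi$ and $z_0=Q^2$.
Then $w_{uv}H_{uv}=0$ for all $u,v$ at almost every time.

On the diagonal, $H_{uv}=0$ requires $u=v$ and $x=y=\pm Q$.
In that case $\dot x-\dot y=-k(x+y)$.
Since $\dot x=\dot y$ at almost every time spent on the diagonal, $k=0$ at
almost every such time.
Off the diagonal, only the transition $u=v=\sgn(x-y)$ can act, and only where
$y^2\le z_0\le z$.

It follows that $z$ is constant in time and $z\ge z_0$.
Also, $y$ is not constant, and it moves only while $|y|\le Q$, so $|y|\le Q$ at
all times. Since $y$ is monotonic in each open half, the closed orbit must
meet the diagonal, where $z=y^2$. Hence $z=z_0$.

Each excursion into $x>y$ therefore runs from $(-Q,-Q)$ to $(Q,Q)$ under
$w_{++}$ alone, and each excursion into $x<y$ runs back under $w_{--}$ alone.
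By Eq.~(\ref{xy}), each has
$\int k\,\diff t=\ln[(1+Q)/(1-Q)]=2\xi$.
This is the symmetric turnstile.

\section{Multilevel systems}

\subsection{Properties of $f$}

The derivative of Eq.~(\ref{f}) is $f'(p)=2\nu/(p+\sqrt{2\nu p})$.
Its denominator is positive, increasing, and concave, so $f'$ is positive,
decreasing, and convex. For $0<p\le P$ we define
\begin{equation}
 G(P,p)=f(P)-f(P-p)-pf'(P)=\int_0^p\diff s\,\bigl[f'(P-s)-f'(P)\bigr]\ge0.
\end{equation}
We claim that
\begin{equation}
 \frac{G(P,p)^2}{4p}+\frac{pf'(P)}{2}\le\nu. \label{fineq}
\end{equation}
Both terms are nonincreasing in $P$, the first because $f'$ is convex.
It suffices to treat $P=p$.
With $r=\sqrt{p/(2\nu)}$, we have $pf'(p)=2\nu r/(1+r)$, and the claim becomes
\begin{equation}
 2\ln(1+r)-\frac{r}{1+r}\le\frac{\sqrt2\,r}{\sqrt{1+r}}.
\end{equation}
Setting $1+r=\e^{2\tau}$ turns this into
\begin{equation}
 \frac{\sinh\tau}{\tau}\bigl(\sqrt2+\e^{-\tau}\bigr)\ge2\qquad(\tau>0).
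\end{equation}
We use $\sinh\tau/\tau\ge1+\tau^2/6$.
For $\tau\ge2$, the left-hand side is at least $5\sqrt2/3>2$.
For $\tau\le2$, we have $\sqrt2+\e^{-\tau}>3/2$.
Together with the tangent bound $\e^{-\tau}\ge(1+\ln2-\tau)/2$, this shows that
the left-hand side is at least
\begin{equation}
 \sqrt2+\e^{-\tau}+\frac{\tau^2}{4}
 \ge\sqrt2+\frac14+\frac{\ln2}{2}+\frac{(\tau-1)^2}{4}>2.01.
\end{equation}
This proves Eq.~(\ref{fineq}).

\subsection{Time derivative of $C$}

To avoid the singularity of $f'$ at zero, we take $\varepsilon>0$ and use
$P_0=\varepsilon$ and $P_m=\varepsilon+p_1+\cdots+p_m$ in Eq.~(\ref{C}).
Summation by parts gives
\begin{equation}
 C=h_Nf(1+\varepsilon)-h_1f(\varepsilon)
 +\sum_{m=1}^{N-1}(h_m-h_{m+1})f(P_m). \label{C2}
\end{equation}
This form shows that $C$ does not depend on how ties among the $h_i$ are
broken. It is a continuous function of $(\bm p,\bm h)$ made of finitely many
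smooth pieces, one for each ordering, and so it is Lipschitz in $t$.
Two Lipschitz functions have equal derivatives almost everywhere on the set
where they coincide. We may therefore compute $\dot C$, at almost every time,
with the ordering held fixed.

Consider a transition $a$ from $i$ to $j$, in the ordered labeling.
It contributes $-w_ag_a$ to $\dot h_i$.
It contributes $-w_ap_i$ to $\dot P_m$ for $i\le m<j$, and $+w_ap_i$ for
$j\le m<i$. Using Eq.~(\ref{C}) for the variation of $\bm h$ and
Eq.~(\ref{C2}) for that of $\bm p$, we find $-\dot C=\sum_aw_aD_a$, where
\begin{equation}
 D_a=g_a\bigl[f(P_i)-f(P_i-p_i)\bigr]+p_i\times
 \begin{cases}
 \displaystyle\sum_{m=i}^{j-1}(h_m-h_{m+1})f'(P_m)&(i<j),\\[4mm]
 \displaystyle-\sum_{m=j}^{i-1}(h_m-h_{m+1})f'(P_m)&(j<i).
 \end{cases}
\end{equation}
We have $f'(P_m)\le f'(P_i)$ in the first sum and $f'(P_m)\ge f'(P_i)$ in the
second. In both cases the last term is at most
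\begin{equation}
 p_if'(P_i)(h_i-h_j)=p_if'(P_i)(d_a-g_a).
\end{equation}
For $p_i>0$, we use $d_a\le1/2$, then $gG\le pg^2+G^2/(4p)$, and finally
Eq.~(\ref{fineq}), to obtain
\begin{equation}
 D_a\le g_aG(P_i,p_i)+\frac{p_if'(P_i)}{2}\le p_ig_a^2+\nu.
\end{equation}
For $p_i=0$, we have $D_a=0$ and the final bound also holds.

In one period, $\bm p$ returns to its initial value and every $h_i$ falls by
$JT_0$. Thus $\langle-\dot C\rangle=[f(1+\varepsilon)-f(\varepsilon)]J$.
Averaging the bound on $-\dot C$, using Eq.~(\ref{JJ}), and letting
$\varepsilon\to0$, we obtain Eq.~(\ref{lin}).
Since $f(1)\ge2\nu\ln[1/(2\nu)]$,
\begin{equation}
 J_2\ge2\nu J\left(\ln\frac1{2\nu}-\frac{\bar k}{2J}\right).
\end{equation}
The choice $2\nu=\exp[-1-\bar k/(2J)]$ gives Eq.~(\ref{main2}).

\subsection{Comparison with the turnstile}

For the turnstile, $\bar k/(2J)=2\xi\coth\xi$, and so
\begin{equation}
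 F\,\e^{\bar k/(2J)}=\frac12\exp\bigl[2(\xi\coth\xi-\ln\cosh\xi)\bigr].
\end{equation}
The derivative of $\xi\coth\xi-\ln\cosh\xi$ is
$(\tanh\xi-\xi)/\sinh^2\xi<0$.
The right-hand side therefore decreases from $\e^2/2$ at $\xi=0$ to 2 as
$\xi\to\infty$. This proves the upper bound in Eq.~(\ref{sandwich}).

\section{Assisted adiabatic pumping}

The exact counterdiabatic protocol of Ref.~\cite{TFHH} replaces
$k_{\rm in}$ by $k_{\rm in}-\dot p_{\rm out}$ and $k_{\rm out}$ by
$k_{\rm out}+\dot p_{\rm out}$, where $p_{\rm out}=k_{\rm out}/k$.
As shown there, it can be implemented so that the dynamical current is
unchanged and the geometric current equals
$(\omega/2\pi)\oint p^{\rm (R)}\diff p_{\rm out}$, with
$p^{\rm (R)}=(k_{\rm in}^{\rm (R)}+k_{\rm out}^{\rm (R)})/k$.

For the example in the main text, the mean dynamical current vanishes by
symmetry. Put $q_1=k_{\rm in}^{\rm (L)}/k_0$ and
$q_2=k_{\rm in}^{\rm (R)}/k_0$.
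Stokes' theorem on the disk of radius $1/2$ centered at $(1,1)$ gives
\begin{equation}
 |J|=\frac{\omega}{2\pi}\int\frac{2\,\diff q_1\diff q_2}{(q_1+q_2+2)^3}
 =\frac{\omega}{4\,(31/2)^{3/2}}\simeq\frac{\omega}{244}.
\end{equation}
When $k(t)$ increases through the value $4k_0$, we have
$\dot p_{\rm out}=-\omega/(8\sqrt2)$.
The condition $k_{\rm out}+\dot p_{\rm out}\ge0$ then requires
$\omega\le16\sqrt2\,k_0$, and hence $|J|<0.093k_0$.

\end{document}
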